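\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclarePairedDelimiter\floor\lfloor\rfloor
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Separation Dimension and Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph has \emph{separation dimension} at most $d$ if its vertices can be placed in $\mathbb{R}^d$ so that disjoint edges span disjoint axis-parallel boxes. Alon et~al.~[\emph{J. Graph Theory} 2018] asked how dense such a graph can be. We show that the maximum average degree on $n$ vertices is $\Theta\big((\log n/\log\log n)^{\floor{d/2}-1}\big)$ for every even $d\geq4$ and for all but finitely many odd $d$. The order of magnitude was not known for any $d\geq 4$. The same method solves the Zarankiewicz problem for bipartite graphs defined by $d\geq4$ linear inequalities, with the same answer, for every $d\notin\{5,7\}$.
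\end{abstract}

\maketitle

\section{Introduction}

Place the vertices of a graph $G$ at points of $\mathbb{R}^d$. Two edges are \emph{separated} if, in some coordinate, both endpoints of one edge are smaller than both endpoints of the other. The \emph{separation dimension} of $G$ is the least $d$ for which some placement separates every two disjoint edges; see \cite{BCGMR16} for background. This paper is about the largest possible average degree of an $n$-vertex graph with separation dimension at most $d$. Throughout, $d$ is fixed and logarithms are to base 2.

Alon, Basavaraju, Chandran, Mathew and Rajendraprasad~\cite{ABCMR18} raised this problem. They proved an upper bound of $O(\log^{d-2}n)$ and asked whether the average degree is bounded. Scott and Wood~\cite{SW21} showed that it is bounded for $d=3$, and deduced an upper bound of $O(\log^{d-3}n)$ for larger $d$. Tomon and Zakharov~\cite{TZ21} used a construction of Basit et~al.~\cite{BCSTT21} to show that it is unbounded for $d=4$. Tomon~\cite[Corollary~1.3]{Tomon23} then used a construction of Chazelle~\cite{Chazelle90} to obtain graphs with separation dimension at most $d$ and average degree
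\begin{equation}
\label{Lower}
\Omega\big((\log n/\log\log n)^{\floor{d/2}-1}\big).
\end{equation}
These bounds differ by a factor of $\log\log n$ when $d=4$, and the exponents differ by a factor of about two when $d$ is large. We prove that \eqref{Lower} is the truth in every even dimension.

\begin{thm}
\label{Even}
For $d\geq4$, every $n$-vertex graph with separation dimension at most $d$ has average degree $O\big((\log n/\log\log n)^{d/2-1}\big)$.
\end{thm}

For odd $d$ this leaves a gap of $\frac12$ in the exponent. We close it for all but finitely many $d$. So for large $r$, passing from dimension $2r$ to dimension $2r+1$ gains only a constant factor.

\begin{thm}
\label{Large}
There is an integer $d_0$ such that for $d\geq d_0$, every $n$-vertex graph with separation dimension at most $d$ has average degree $O\big((\log n/\log\log n)^{\floor{d/2}-1}\big)$.
\end{thm}

Our third result concerns the Zarankiewicz problem for semilinear graphs, introduced by Basit, Chernikov, Starchenko, Tao and Tran~\cite{BCSTT21}. A bipartite graph with parts $A,B$ is a \emph{dominance graph in $\mathbb{R}^d$} if its vertices can be placed in $\mathbb{R}^d$ so that $a\in A$ and $b\in B$ are adjacent exactly when $a_i<b_i$ for every $i$. These are the bipartite graphs defined by a system of $d$ strict linear inequalities, also known as the graphs of Ferrers dimension at most $d$. Basit et~al.\ showed that if such a graph is $K_{t,t}$-free then its average degree is polylogarithmic. Chan and Har-Peled~\cite{CH23} proved the bound $O((\log n/\log\log n)^{d-1})$, and found the exact order in the special case of incidence graphs of points and boxes. Chalermsook, Orgo and Zarsav~\cite{COZ25} proved a constant bound for $d=3$, which divide-and-conquer turns into $O(\log^{d-3}n)$ for larger $d$. See \cite{HMTS25} for related results.

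\begin{thm}
\label{Dominance}
Fix $t\geq2$ and $d\geq4$ with $d\notin\{5,7\}$. Then every $K_{t,t}$-free $n$-vertex dominance graph in $\mathbb{R}^d$ has average degree $O\big((\log n/\log\log n)^{\floor{d/2}-1}\big)$.
\end{thm}

This is also best possible. The graphs behind \eqref{Lower} are $K_{2,2}$-free incidence graphs of points and boxes in $\mathbb{R}^{\floor{d/2}}$, and hence are dominance graphs in $\mathbb{R}^d$. The bound extends to $K_{t,t}$-free comparability graphs of $d$-dimensional posets, since some bipartition $(A,B)$ has a quarter of the comparabilities going from $A$ up to $B$.

The three proofs share one method. Label each edge by the logarithms of its lengths in the $d$ coordinates. Section~\ref{Windows} defines two functions, one for each side of a bipartite graph, which measure how many edges at a typical vertex have labels in a window of given shape. Shrinking the window in one coordinate by some factor can reduce the number of edges by the same factor. Section~\ref{SteeringSection} shows that there is always a set of coordinates that can be shrunk together at a lower cost. Otherwise we could steer a walk of bounded length so that its first and last edges are disjoint but not separated. Sections~\ref{ProofEven}--\ref{ProofDominance} deduce each theorem by choosing an extremal window.

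%%%%%%%%%%%%%%%%%%%%%%%
\section{Steps and Windows}
\label{Windows}

Fix $d\geq4$, and let $k:=\floor{d/2}-1$ and $L:=\log n$. Each proof is by contradiction and starts from a real number $\kappa\geq k$ and graphs $G_n$, defined for infinitely many $n\geq4$, where $G_n$ has $n$ vertices and average degree $D_n$ with
\begin{equation}
\label{Dense}
D_n\big/(L/\log L)^{\kappa}\to\infty.
\end{equation}
In the \emph{separation case} each $G_n$ has separation dimension at most $d$. In the \emph{dominance case} each $G_n$ is a $K_{t,t}$-free dominance graph in $\mathbb{R}^d$. Everything below applies to both cases unless stated otherwise.

We may assume that $G_n$ is bipartite with parts $A,B$, and that each edge $e$ has endpoints $a(e)\in A$ and $b(e)\in B$ with $a_i(e)<b_i(e)$ for all $i\in[d]:=\{1,\dots,d\}$. In the separation case this is the reduction to consistent representations in \cite{SW21}: take a bipartite subgraph with half the edges, keep the edges with the most common sign vector, and reflect coordinates. It preserves \eqref{Dense}. We may also assume that in each coordinate the vertices take the values $1,\dots,n$, by breaking ties with $B$ before $A$ and passing to ranks. Reflecting all coordinates exchanges the roles of $A$ and $B$, so every definition and lemma for $A$ has a counterpart for $B$.

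The \emph{length} of $e$ in coordinate $i$ is $x_i(e):=b_i(e)-a_i(e)$. Let $\ell_i(e):=\log x_i(e)\in[0,L)$. Edges $e,e'$ \emph{overlap} in coordinate $i$ if $a_i(e)<b_i(e')$ and $a_i(e')<b_i(e)$. Edges that overlap in every coordinate are not separated.

To avoid passing to subgraphs repeatedly, we use an ultrafilter. Let $E$ be the disjoint union of the sets $E(G_n)$. A set $S\subseteq E$ is \emph{negligible} if $|S\cap E(G_n)|/|E(G_n)|\to0$. Since $E$ is not a finite union of negligible sets, there is an ultrafilter on $E$ containing no negligible set. Fix one, and call its members \emph{large}. So a finite intersection of large sets is large, and whenever a large set is split into finitely many parts, one part is large. Deleting a negligible set from a large set leaves it large. In particular, we may always ignore finitely many values of $n$.

An \emph{$A$-pair} is an ordered pair $(e,e')$ of distinct edges of one $G_n$ with $a(e)=a(e')$. For an $A$-pair or a $B$-pair, write
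\[\Delta_i:=\ell_i(e')-\ell_i(e),\]
which is never zero. The \emph{pattern} of the pair is the vector in $\{\pm1\}^d$ of the signs of the $\Delta_i$. A set $R$ of pairs is \emph{unavoidable} if every large set contains both edges of some pair in $R$. An \emph{$A$-step} is an unavoidable set of $A$-pairs that all have the same pattern, and a \emph{step} is an $A$-step or a $B$-step. If a finite union is unavoidable then so is one of its terms. Hence every unavoidable set of $A$-pairs contains an $A$-step. Reversing all the pairs of a step gives a step with the opposite pattern.

A step \emph{shortens} coordinate $i$ if its pairs have $\Delta_i<0$, and \emph{lengthens} $i$ otherwise. It \emph{freezes} $i$ if for some $\delta>0$ all its pairs have $|\Delta_i|\leq L^{-\delta}$. A \emph{walk following} the steps $R_1,\dots,R_m$ is a sequence of edges $e_0,\dots,e_m$ with $(e_{j-1},e_j)\in R_j$ for each $j\in[m]$.

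\begin{lem}
\label{Partners}
Let $S$ be large. For every step $R$ and integer $r\geq1$, the set of edges $e\in S$ that have at least $r$ partners $e'\in S$ with $(e,e')\in R$ is large. For all steps $R_1,\dots,R_m$, there are walks in $S$ following $R_1,\dots,R_m$ with $n$ arbitrarily large.
\end{lem}

\begin{proof}
Suppose that the set $S_0$ of edges in $S$ with fewer than $r$ partners is large. Then $R$ defines a digraph on $S_0$ with finite components and outdegrees less than $r$. Its underlying graph is $(2r-1)$-colourable. One colour class is large and contains no pair of $R$, which is a contradiction. The second claim follows by applying the first to $R_m,\dots,R_1$ in turn.
\end{proof}

The next lemma records the constraint on paths with three edges, which also underlies the proof for $d=3$ in \cite{SW21}.

\begin{lem}
\label{Local}
Let $R$ be an $A$-step, let $R'$ be a $B$-step, and let $S$ be large. Then for arbitrarily large $n$ there are edges $e,e',e''\in S$ with $(e,e')\in R$ and $(e,e'')\in R'$, and a coordinate $i$, such that $b_i(e')<a_i(e'')$. Equivalently,
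\[x_i(e')+x_i(e'')<x_i(e).\]
In particular, some coordinate is shortened by both steps and is not frozen by both.
\end{lem}

\begin{proof}
Let $r:=1$ in the separation case and $r:=t$ in the dominance case. By Lemma~\ref{Partners}, for arbitrarily large $n$ some $e=ab\in S$ has $r$ partners $ab'\in S$ under $R$ and $r$ partners $a'b\in S$ under $R'$. Suppose that $a'_i<b'_i$ for all these $a',b'$ and all $i$. In the dominance case these vertices span $K_{t,t}$. In the separation case the disjoint edges $ab'$ and $a'b$ overlap in every coordinate. Both are impossible.
\end{proof}

The factor $\log\log n$ in our theorems comes from the following lemma. Length ratios are used in a similar way for forbidden submatrices in \cite{Tardos05}.

\begin{lem}
\label{Frozen}
No step shortens at most $k+1$ coordinates and freezes all but at most one of the coordinates that it shortens.
\end{lem}

\begin{proof}
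Suppose that $R'$ is such a step, say a $B$-step. Then there are a coordinate $j$ and a set $P\subseteq[d]\setminus\{j\}$ of at most $k$ frozen coordinates, such that $R'$ shortens nothing outside $P\cup\{j\}$. So for some $\delta>0$, every $(e,e'')\in R'$ has $x_i(e'')\geq(1-L^{-\delta})x_i(e)$ for all $i\in P$.

Let $R$ be the set of $A$-pairs $(e,e')$ with $x_j(e')>x_j(e)$ and with $x_i(e')\geq L^{-\delta}x_i(e)$ for all $i\in P$. We claim that $R$ is unavoidable. A large set $S$ is not negligible, so for infinitely many $n$ some vertex of $A$ is incident with $\Omega(D_n)$ edges of $S$. The vector $(\floor{\ell_i(e)/(\delta\log L)})_{i\in P}$ takes $O((L/\log L)^k)$ values. By \eqref{Dense}, two of these edges have the same vector, and in one order they form a pair in $R$.

Apply Lemma~\ref{Local} to $R'$ and a step contained in $R$. The resulting coordinate $i$ is shortened by both steps, so $i\in P$. But then $x_i(e')+x_i(e'')\geq x_i(e)$, which is a contradiction.
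\end{proof}

Note that for every step, either it or its reverse shortens at most $\floor{d/2}=k+1$ coordinates.

A \emph{window} is a vector $\gamma\in\mathbb{R}^d$. Windows are compared coordinatewise. For $K\subseteq[d]$, let $\one_K$ be the indicator vector of $K$ and let $\gamma(K):=\sum_{i\in K}\gamma_i$. Write $\one:=\one_{[d]}$ and $|\gamma|:=\gamma([d])$. Let $w_i:=2^{\floor{\gamma_i\log L}}$, so that $\frac12L^{\gamma_i}<w_i\leq L^{\gamma_i}$. Partition $E(G_n)$ into \emph{$\gamma$-cells} according to the vertex $a(e)$ and the integers $\floor{\ell_i(e)/w_i}$ for $i\in[d]$. If $\gamma'\leq\gamma$ then the $\gamma'$-cells refine the $\gamma$-cells. Let $C_\gamma(e)$ be the $\gamma$-cell containing $e$, and define
\[f_A(\gamma):=\lim_e\frac{\log|C_\gamma(e)|}{\log L}\in[0,\infty],\]
where the limit is along the ultrafilter. Define $f_B$ likewise, using $b(e)$. (Taking limits of exponents in this way is familiar from pseudofinite dimension~\cite{Hrushovski13}.)

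\begin{lem}
\label{Basic}
The function $f=f_A$ has the following properties.
\begin{enumerate}[(a)]
\item If $S$ is large and $c<f(\gamma)$, then for arbitrarily large $n$ some $\gamma$-cell contains at least $L^c$ edges of $S$.
\item If $\gamma'\leq\gamma$, and $S$ is large, and each $\gamma$-cell contains $O(L^c)$ $\gamma'$-cells that meet $S$, then $f(\gamma)\leq f(\gamma')+c$. In particular, whenever $\gamma'\leq\gamma$,
\begin{equation}
\label{Lipschitz}
f(\gamma')\leq f(\gamma)\leq f(\gamma')+|\gamma-\gamma'|.
\end{equation}
\item $f(\zero)=0$ and $f(\one)\geq\kappa$. Hence $f$ is finite, and $f(\gamma)\leq|\gamma|$ for $\gamma\geq\zero$.
\item For each $\gamma\in[0,1]^d$, the set of windows $\alpha$ with $\zero\leq\alpha\leq\gamma$ and $f(\alpha)=f(\gamma)$ has a least element.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eps>0$ be arbitrarily small.

(a) The edges of $S$ that lie in a $\gamma$-cell $C$ with $|C\cap S|<L^{-\eps}|C|$ form a negligible set. The edges whose $\gamma$-cell has size at least $L^{c+\eps}$ form a large set. The claim follows.

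(b) In a $\gamma$-cell $C$, only $O(L^{-\eps}|C|)$ edges of $S$ lie in $\gamma'$-cells of size less than $L^{-c-\eps}|C|$. So these edges form a negligible set, and $f(\gamma)\leq f(\gamma')+c+\eps$. For \eqref{Lipschitz}, take $S=E$.

(c) If $f(\zero)>0$, then $f(-\delta\one)>0$ for some $\delta>0$ by \eqref{Lipschitz}. By (a), the set of $A$-pairs lying in a common $(-\delta\one)$-cell is unavoidable. So some step freezes every coordinate, and it or its reverse contradicts Lemma~\ref{Frozen}. Next, $G_n$ has $O(n)$ $\one$-cells. By \eqref{Dense}, the edges in $\one$-cells of size less than $L^{\kappa-\eps}$ form a negligible set. Thus $f(\one)\geq\kappa$.

(d) The set in question is compact by \eqref{Lipschitz}, so it has a member with $|\alpha|$ minimum. It therefore suffices to show that if it contains $\alpha'$ and $\alpha''$, then it contains their coordinatewise minimum $\alpha$. Let $S$ be the large set of edges whose $\gamma$-cell, $\alpha'$-cell and $\alpha''$-cell all have size between $L^{f(\gamma)-\eps}$ and $L^{f(\gamma)+\eps}$. Within a $\gamma$-cell, $S$ meets at most $L^{2\eps}$ $\alpha'$-cells and at most $L^{2\eps}$ $\alpha''$-cells, and hence at most $L^{4\eps}$ $\alpha$-cells. Now apply (b).
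\end{proof}

Call the least element in (d) the \emph{$A$-core} of $\gamma$. Suppose that $f_A(\gamma)>0$, and let $\alpha$ be the $A$-core of $\gamma$. Then $\alpha\neq\zero$. With respect to $\alpha$, an $A$-step is
\begin{itemize}
\item \emph{small} if for some $\delta>0$, its pairs have $|\Delta_i|\leq L^{\alpha_i-\delta}$ for every $i\in[d]$;
\item \emph{$\eps$-wide} if its pairs have $|\Delta_i|\geq L^{\alpha_i-\eps}$ for every $i$ with $\alpha_i>0$.
\end{itemize}
A small step freezes every coordinate $i$ with $\alpha_i=0$. A vector $\sigma\in\{\pm1\}^d$ is an \emph{$A$-direction} if for every $\eps>0$ there is a small $\eps$-wide $A$-step with pattern $\sigma$. If $\sigma$ is an $A$-direction then so is $-\sigma$.

\begin{lem}
\label{Directions}
With $\alpha$ as above, let $K$ be a non-empty subset of $\{i:\alpha_i>0\}$. Suppose that
\[f_A(\alpha-\rho\one_K)<f_A(\alpha)-(|K|-1)\rho\]
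for all sufficiently small $\rho>0$. Then every $\tau\in\{\pm1\}^K$ is the restriction of an $A$-direction. In particular, $A$-directions exist.
\end{lem}

\begin{proof}
Let $\eps>0$ be less than every positive $\alpha_i$. For each $i$ with $\alpha_i>0$, let $\alpha^i:=\alpha-\frac{\eps}{2}\one_{\{i\}}$. Since $\alpha$ is a core, $f_A(\alpha^i)<f_A(\alpha)$. So we may choose $\rho>0$ such that $f_A$ is less than
\[c:=f_A(\alpha)-(|K|-1)\rho\]
at $\alpha':=\alpha-\rho\one_K$ and at each $\alpha^i$. Choose $\eta>0$ such that all these values are less than $c-4\eta$, and let $\delta:=\eta/d$.

Let $S$ be large. After shrinking $S$, every $\alpha'$-cell and every $\alpha^i$-cell that meets $S$ has size at most $L^{c-4\eta}$. By \eqref{Lipschitz} and Lemma~\ref{Basic}(a), for arbitrarily large $n$ there is an $(\alpha-\delta\one)$-cell $C$ with $|C\cap S|\geq L^{f_A(\alpha)-2\eta}$. The $\alpha'$-cells inside the $\alpha$-cell containing $C$ are indexed by points of a $|K|$-dimensional grid of side $O(L^\rho)$. This grid is covered by $O(L^{(|K|-1)\rho})$ lines parallel to $\tau$. So the cells on some line contain a set $Q$ of at least $L^{c-3\eta}$ edges of $C\cap S$.

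Fix $e\in Q$. For each $i$ with $\alpha_i>0$, the edges $e'\in Q$ with $|\ell_i(e')-\ell_i(e)|<L^{\alpha_i-\eps}$ lie in at most two $\alpha^i$-cells. Discard these edges, and those in the $\alpha'$-cell of $e$. Only $O(L^{c-4\eta})$ edges are discarded, so some $e'\in Q$ remains. One of $(e,e')$ and $(e',e)$ has pattern $\tau$ on $K$. This pair has $|\Delta_i|\leq L^{\alpha_i-\delta}$ for all $i$, and $|\Delta_i|\geq L^{\alpha_i-\eps}$ whenever $\alpha_i>0$.

Since $\delta$ does not depend on $S$, the set of such pairs is unavoidable. So there is a small $\eps$-wide $A$-step whose pattern extends $\tau$. Some pattern occurs for arbitrarily small $\eps$, and this pattern is an $A$-direction. Finally, the hypothesis holds whenever $|K|=1$, since $\alpha$ is a core.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{A Steering Lemma}
\label{SteeringSection}

Throughout this section, fix $\gamma\in[0,1]^d$ with $f_A(\gamma)>0$ and $f_B(\gamma)>0$. Let $\alpha$ be its $A$-core and $\beta$ its $B$-core. Small steps, wide steps and directions refer to $\alpha$ on side $A$ and to $\beta$ on side $B$. Let
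\[I:=\{i:\alpha_i>\beta_i\},\qquad J:=\{i:\alpha_i<\beta_i\},\qquad Z:=\{i:\alpha_i=\beta_i>0\}.\]
A non-empty set $K\subseteq[d]$ is \emph{$A$-cheap} if for some $\rho>0$, the window $\gamma':=\gamma-\rho\one_K$ lies in $[0,1]^d$ and satisfies
\[f_A(\gamma')\geq f_A(\gamma)-(|K|-1)\rho\qquad\text{and}\qquad f_B(\gamma')=f_B(\gamma).\]
The aim of this section is the following lemma.

\begin{lem}
\label{Cheap}
At least one of the following holds:
\begin{enumerate}[(1)]
\item $I$ has an $A$-cheap subset of size $2$, or $J$ has a $B$-cheap subset of size $2$;
\item we are in the separation case, $I$ is $A$-cheap, and $J$ is $B$-cheap.
\end{enumerate}
\end{lem}

A \emph{route} is a finite sequence of small steps. Asymptotic statements about walks following a given route are for $n\to\infty$, uniformly over all such walks. Along a walk, an $A$-step from $e$ to $e'$ fixes $a_i$ and changes $b_i$ by $x_i(e')-x_i(e)$. A $B$-step fixes $b_i$ and changes $a_i$ by $x_i(e)-x_i(e')$. When the coordinate $i$ is understood, $e\ll e'$ means that $x_i(e)=o(x_i(e'))$.

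A step $R$ \emph{dominates} a step $R'$ in coordinate $i$ if there are $\theta>\theta'>0$ such that $|\Delta_i|\geq L^\theta$ on $R$ and $|\Delta_i|\leq L^{\theta'}$ on $R'$. If one step of a walk lengthens $i$ and dominates all the other steps in coordinate $i$, then $e\ll e'$ for every edge $e$ before that step and every edge $e'$ after it.

Suppose that finitely many small steps have been chosen, and let $\sigma$ be an $A$-direction. For sufficiently small $\eps$, a small $\eps$-wide $A$-step with pattern $\sigma$
\begin{itemize}
\item dominates each of the chosen steps in every coordinate of $I\cup Z$, and
\item dominates every small $B$-step, chosen or not, in every coordinate of $I$.
\end{itemize}
Call such a step a \emph{fresh} $A$-step. Fresh $B$-steps are defined symmetrically. We always take $\eps$ less than every positive $\alpha_i$ and $\beta_i$.

Every coordinate in $Z$ is \emph{active}. A coordinate $i\in I$ is \emph{active} if for some $\theta<\alpha_i$ there is a small $B$-step all of whose pairs satisfy
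\begin{equation}
\label{Gap}
|x_i(e')-x_i(e)|\geq2^{-L^\theta}\max\{x_i(e),x_i(e')\}.
\end{equation}
Active coordinates in $J$ are defined symmetrically. All other coordinates are \emph{inactive}. We first show that inactive coordinates do not separate the edges of a walk.

\begin{lem}
\label{Inactive}
For every route there is a large set $S$ such that, in every walk in $S$ following the route, any two edges overlap in every inactive coordinate. Moreover, some coordinate is active.
\end{lem}

\begin{proof}
Say the route has $m$ steps. Choose $\delta>0$ that witnesses the smallness of each of them and is less than every positive $\alpha_i$ and $\beta_i$. Let $i$ be inactive; by symmetry, assume that $i\notin J$. Let $x$ be the least length in coordinate $i$ of an edge in the walk. It suffices to find a large set in which every $B$-step of the walk changes $a_i$ by $o(x)$. For then any two edges of the walk overlap in coordinate $i$ once $n$ is large, and we may intersect these sets over all inactive $i$.

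If $\alpha_i=\beta_i=0$, then each step multiplies the length by $1+o(1)$, and we are done. Otherwise $i\in I$. Let $\theta:=\alpha_i-\delta/2$. Since $i$ is inactive, some large set contains no $B$-pair that satisfies \eqref{Gap} and has $|\Delta_h|\leq L^{\beta_h-\delta}$ for all $h\in[d]$. Every length in the walk is at most $2^{mL^{\alpha_i-\delta}}x$. So within this large set, each $B$-step changes $a_i$ by at most $2^{mL^{\alpha_i-\delta}-L^\theta}x=o(x)$.

For the last claim, take a small $A$-step $R$ and a small $B$-step $R'$, and let $S$ be the set just found for the route consisting of the reverse of $R$ followed by $R'$. Lemma~\ref{Local} gives a walk $e',e,e''$ in $S$ following this route, where $e'$ and $e''$ fail to overlap in some coordinate. This coordinate is active.
\end{proof}

We now show that the active coordinates can be controlled simultaneously. Two coordinates $i,j\in Z$ are \emph{twins} if $\sigma_i=\sigma_j$ for every $A$-direction $\sigma$ and every $B$-direction $\sigma$. A coordinate outside $Z$ is a twin only of itself. Let $\langle i\rangle$ be the class of twins of $i$. Given $\tau\in\{\pm1\}^d$, a route \emph{steers} coordinate $i$ if the walks $e_0,\dots,e_m$ following it satisfy
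\[\frac{\tau_i\,(a_i(e_m)-a_i(e_0))}{x_i(e_0)+x_i(e_m)}\to+\infty.\]
Since $b_i=a_i+x_i$, replacing $a_i$ by $b_i$ gives an equivalent condition.

\begin{lem}
\label{Steering}
Suppose that for all distinct $i,j\in I$ some $A$-direction $\sigma$ has $\sigma_i\neq\sigma_j$, and that for all distinct $i,j\in J$ some $B$-direction $\sigma$ has $\sigma_i\neq\sigma_j$. Then for every $\tau\in\{\pm1\}^d$ that is constant on twin classes, some route steers every active coordinate.
\end{lem}

\begin{proof}
We show that every non-empty union $K$ of active twin classes is steered by some route, by induction on the number of classes.

Suppose that $K=\langle i\rangle$. By symmetry, assume that $i\in I\cup Z$. There is a small $B$-step $R_0$ satisfying \eqref{Gap} for some $\theta\in[0,\alpha_i)$. If $i\in I$ this holds by definition, and if $i\in Z$ we take a fresh $B$-step and $\theta=0$. Reversing $R_0$ if necessary, it changes $a_i$ in the direction $\tau_i$. Let $R$ be a fresh $A$-step with $\Delta_i\geq L^{\theta'}$ for some $\theta'>\theta$. Consider the route consisting of $R$, then $R_0$, then the reverse of $R$. For a walk $e_0,e_1,e_2,e_3$ following it, let $x:=\max\{x_i(e_1),x_i(e_2)\}$. Then
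\[\tau_i(a_i(e_3)-a_i(e_0))\geq2^{-L^\theta}x\qquad\text{and}\qquad x_i(e_0),\,x_i(e_3)\leq2^{-L^{\theta'}}x.\]
So the route steers $i$. If $i\in Z$ then the patterns of $R$ and $R_0$ are directions, so the same argument applies to each twin of $i$.

For the inductive step we join routes by single steps. The resulting route steers a coordinate $h$ in each of the following situations.
\begin{enumerate}[(i)]
\item Each of the joined routes steers $h$. Indeed, a joining step changes $a_h$ by less than the length of an end edge of one of the joined walks.
\item One of the joined routes steers $h$, and its walk has an end edge $e'$ such that $e\ll e'$ in coordinate $h$ for all edges $e$ in the rest of the walk.
\end{enumerate}

Let $i,j\in K$ be in distinct classes. By induction, there is a route $W$ that steers $K\setminus\langle j\rangle$ and a route $W'$ that steers $K\setminus\langle i\rangle$.

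Case 1. Both of $i,j$ are in $I$, or both are in $J$, or both are in $Z$: By hypothesis, or since $i$ and $j$ are not twins, there is a fresh step $R$ that shortens $i$, lengthens $j$, and dominates every step of $W$ and $W'$ throughout $\langle i\rangle\cup\langle j\rangle$. Consider the route $W,R,W'$. It steers $\langle i\rangle$ by (ii) applied to $W$. It steers $\langle j\rangle$ by (ii) applied to $W'$. It steers the rest of $K$ by (i).

Case 2. Otherwise: We may name the coordinates so that $i\in I\cup Z$ and $j\in J\cup Z$, and they are not both in $Z$. Take a fresh $A$-step $R$ that shortens $i$ and a fresh $B$-step $R'$ that lengthens $j$. Choose $R$ after $R'$ if $i\in Z$, and $R'$ after $R$ otherwise. In the route $W,R,W',R',W'$, the step $R$ dominates all other steps throughout $\langle i\rangle$, and $R'$ dominates all other steps throughout $\langle j\rangle$. So the route steers $\langle i\rangle$ by (ii) applied to $W$. It steers $\langle j\rangle$ by (ii) applied to the last copy of $W'$. It steers the rest of $K$ by (i).
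\end{proof}

\begin{proof}[Proof of Lemma~\ref{Cheap}]
First consider a non-empty set $K\subseteq I$ that is not $A$-cheap. For small $\rho>0$ we have $\beta\leq\gamma-\rho\one_K$, so $f_B(\gamma-\rho\one_K)=f_B(\gamma)$. Hence
\[f_A(\alpha-\rho\one_K)\leq f_A(\gamma-\rho\one_K)<f_A(\alpha)-(|K|-1)\rho.\]
By Lemma~\ref{Directions}, every sign vector on $K$ extends to an $A$-direction. The symmetric statement holds for subsets of $J$. Suppose that (1) fails. Then the hypothesis of Lemma~\ref{Steering} holds.

In the dominance case, let $W$ be a route that steers every active coordinate for $\tau=\one$. Repeat $W$ a total of $2t-1$ times, and take a walk following this route, with $n$ large, in the set given by Lemma~\ref{Inactive}. Let $g_1,\dots,g_{2t}$ be the edges at which the copies of $W$ start and end. In each active coordinate, both $a_i(g_r)$ and $b_i(g_r)$ strictly increase with $r$. Since some coordinate is active, these edges are pairwise disjoint. For $r<s$ we have $a_i(g_r)<b_i(g_s)$ in each active coordinate, and also in each inactive coordinate by Lemma~\ref{Inactive}. Thus $a(g_1),\dots,a(g_t)$ and $b(g_{t+1}),\dots,b(g_{2t})$ span $K_{t,t}$, which is a contradiction.

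In the separation case, suppose that (2) also fails. By symmetry, assume that $J$ is not $B$-cheap (possibly $J$ is empty). Let $\sigma$ be an $A$-direction. By the first paragraph, some $B$-direction $\sigma'$ agrees with $\sigma$ on $J$. Let $\tau_i:=\sigma_i$ for $i\in J$, and $\tau_i:=-\sigma_i$ for $i\notin J$. Then $\tau$ is constant on twin classes, so some route $W$ steers every active coordinate. Choose four fresh steps in the following order: a $B$-step $R_1$ with pattern $\sigma'$, and $A$-steps $R_2,R_3,R_4$ with patterns $\sigma,-\sigma,\sigma$ respectively. Let $e_0,\dots,e_m$ be a walk following the route
\[R_4,\ R_1,\ R_2,\ W,\ R_3,\ W,\ R_2,\ R_1,\ R_4,\]
with $n$ large, in the set given by Lemma~\ref{Inactive}. We claim that if $i$ is active and $\sigma_i=1$, then
\begin{equation}
\label{Nested}
a_i(e_m)<a_i(e_0)\qquad\text{and}\qquad b_i(e_0)<b_i(e_m).
\end{equation}

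First suppose that $i\in I\cup Z$, so $\tau_i=-1$ and both copies of $W$ decrease $a_i$. The only other steps that change $a_i$ are the two copies of $R_1$. Since $R_2$ lengthens $i$ and dominates $R_1$, we have $e_1,e_2\ll e_3$, where $e_3$ is the first edge of the first copy of $W$. Since $R_3$ shortens $i$ and dominates $R_1$, $R_2$ and the steps of $W$, we also have $e_{m-2},e_{m-1}\ll e_3$. So the first copy of $W$ outweighs both copies of $R_1$, which proves the first inequality. Since $R_4$ lengthens $i$ and dominates every step strictly between its two copies, $e_0,\dots,e_{m-1}\ll e_m$. So the last step increases $b_i$ by more than all the other steps change it, which proves the second inequality.

Now suppose that $i\in J$, so $\tau_i=\sigma'_i=1$. Here $R_1$ lengthens $i$ and dominates $R_2,R_3,R_4$ and the steps of $W$. Hence $e_0,\dots,e_{m-2}\ll e_{m-1}$. So the second copy of $R_1$ decreases $a_i$ by more than all the earlier steps change it, and the last step fixes $a_i$. This proves the first inequality. The steps $R_2$ and $R_4$ increase $b_i$, and $R_1$ fixes it. Both copies of $W$ increase $b_i$, by much more than the lengths of their end edges, so together they outweigh the step $R_3$ that joins them. This proves the second inequality.

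If $i$ is active and $\sigma_i=-1$, then read the walk backwards. The reversed route has the same form, with $\sigma$, $\sigma'$ and $\tau$ negated. So \eqref{Nested} holds with $e_0$ and $e_m$ exchanged.

Thus in every active coordinate, the interval of one of $e_0,e_m$ lies strictly inside the interval of the other. Since some coordinate is active, $e_0$ and $e_m$ are disjoint edges. They also overlap in every inactive coordinate. So they are not separated, which is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Even}}
\label{ProofEven}

For the rest of the paper, let $p:=f_A(\one)$ and $q:=f_B(\one)$. By Lemma~\ref{Basic}(c), $p,q\geq\kappa$. Given a continuous function $\Psi$ on $[0,1]^d$, a window $\gamma$ is \emph{extremal} for $\Psi$ if it maximises $\Psi$ and, subject to this, minimises $|\gamma|$. Lemma~\ref{Cheap} will show that one of $f_A$ and $f_B$ vanishes at an extremal window. The next lemma bounds the other.

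\begin{lem}
\label{TwoFree}
There is a set $M\subseteq[d]$ with $|M|\geq k+2$ such that for every $\gamma\in[0,1]^d$, every $i\in M$ and every $j\neq i$,
\[\max\{f_A(\gamma),f_B(\gamma)\}\leq|\gamma|-\gamma_i-\gamma_j.\]
\end{lem}

\begin{proof}
Say a step \emph{expands} a non-empty set $U\subseteq[d]$ if its pairs have $\Delta_h\geq1$ for all $h\in U$, and it freezes every other coordinate. Such a step shortens only frozen coordinates. So by Lemma~\ref{Local}, the expanding steps are either all $A$-steps or all $B$-steps. Let $N$ be the union of all sets expanded by some step, and let $M:=[d]\setminus N$.

If $N$ is empty then $|M|=d\geq k+2$. Otherwise, choose one step for each expanded set, and consider the walks $e_0,\dots,e_m$ following these steps in a fixed order. All edges of such a walk share a vertex. For large $n$, the pair $(e_0,e_m)$ has $\Delta_h>0$ for $h\in N$, and $|\Delta_h|\leq L^{-\delta}$ for $h\in M$, where $\delta>0$ is fixed. By Lemma~\ref{Partners}, the set of these pairs is unavoidable. So some step shortens only coordinates in $M$, and freezes all of them. By Lemma~\ref{Frozen}, $|M|\geq k+2$.

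Now suppose that, say, $f_A(\gamma)>|\gamma|-\gamma_i-\gamma_j$. By \eqref{Lipschitz}, $f_A$ remains positive when all entries of $\gamma$ other than $\gamma_i$ and $\gamma_j$ are set to zero. Apply Lemma~\ref{Directions} to the $A$-core of this window. We obtain a non-empty set $U\subseteq\{i,j\}$ and a step $R$ that has $|\Delta_h|\geq1$ for $h\in U$ and freezes every other coordinate. Since $i\in M$, neither $R$ nor its reverse expands $\{i,j\}$. So each of them shortens at most one coordinate of $U$. One of them shortens at most $k+1$ coordinates in total, which contradicts Lemma~\ref{Frozen}.
\end{proof}

If Theorem~\ref{Even} is false, then \eqref{Dense} holds with $\kappa=d/2-1$, implying $p,q\geq d/2-1$. So the theorem follows from the next two lemmas.

\begin{lem}
\label{Four}
If $d=4$ then \eqref{Dense} is impossible.
\end{lem}

\begin{proof}
Here $k=1$ and $p,q\geq1$. By Lemma~\ref{Directions}, both $A$-steps and $B$-steps exist. Let $\sigma$ be the pattern of any $A$-step, and $\sigma'$ the pattern of any $B$-step. By Lemma~\ref{Local} applied to these steps and their reverses, $(\sigma_i,\sigma'_i)$ takes all four possible values. Since $d=4$, every step shortens exactly two coordinates. By Lemma~\ref{Frozen} applied to a step and its reverse, no step freezes any coordinate.

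By Lemma~\ref{Directions}, it follows that $f_A(\gamma)=0$ whenever $\gamma\in[0,1]^4$ has a zero entry. So $f_A(\gamma)\leq\min_i\gamma_i$ on $[0,1]^4$ by \eqref{Lipschitz}. Since $p\geq1$, the $A$-core of $\one$ is $\one$. Likewise the $B$-core of $\one$ is $\one$. So for $\gamma=\one$ both $I$ and $J$ are empty, which contradicts Lemma~\ref{Cheap}.
\end{proof}

\begin{lem}
\label{Sum}
If $d\geq5$ then $p+q<d-2$.
\end{lem}

\begin{proof}
Let $M$ be the set from Lemma~\ref{TwoFree}, so $|M|\geq3$. Let $T$ be a set of five coordinates, at least three of which are in $M$, and let $U:=[d]\setminus T$. Arrange $T$ in a cycle so that each of the five consecutive pairs meets $M$. Averaging Lemma~\ref{TwoFree} over these pairs gives
\begin{equation}
\label{Five}
\max\{f_A(\gamma),f_B(\gamma)\}\leq|\gamma|-\tfrac25\gamma(T)\qquad\text{for all }\gamma\in[0,1]^d.
\end{equation}
Let $\gamma$ be extremal for
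\[\Psi(\gamma):=f_A(\gamma)+f_B(\gamma)-|\gamma|+\tfrac{9}{20}\gamma(T)+\tfrac{1}{10d}\gamma(U).\]

Suppose that $f_A(\gamma)>0$ and $f_B(\gamma)>0$. By Lemma~\ref{Cheap}, some $A$-cheap or $B$-cheap set $K$ has $|K\cap T|\leq2$. This is clear in outcome (1). In outcome (2) it holds for $K=I$ or $K=J$, since these sets are disjoint. Replacing $\gamma$ by the corresponding window $\gamma-\rho\one_K$ changes $\Psi$ by at least
\[-(|K|-1)\rho+|K|\rho-\tfrac{9}{10}\rho-\tfrac1{10}\rho=0,\]
and decreases $|\gamma|$. This contradicts extremality.

So one of $f_A(\gamma)$ and $f_B(\gamma)$ is zero. In particular, $\gamma\neq\one$. By \eqref{Five},
\[\Psi(\gamma)\leq\tfrac1{20}\gamma(T)+\tfrac1{10d}\gamma(U)<\tfrac14+\tfrac{d-5}{10d}.\]
On the other hand, $\Psi(\gamma)\geq\Psi(\one)=p+q-d+\frac94+\frac{d-5}{10d}$. Hence $p+q<d-2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Large}}
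\label{ProofLarge}

Suppose that $d$ is large and that \eqref{Dense} holds with $\kappa=k$. Then $p,q\geq k$ and $p+q\geq d-3$. We first find many steps that freeze almost every coordinate.

\begin{lem}
\label{Sparse}
If $k\geq4$, then there is a set $X$ of at least $d/4-5$ coordinates such that for every $13$-element set $T\subseteq X$, some $A$-step freezes every coordinate outside $T$.
\end{lem}

\begin{proof}
Let $\alpha$ be extremal for $\Psi(\gamma):=2f_A(\gamma)+f_B(\gamma)-|\gamma|$. By \eqref{Lipschitz}, replacing a window by its $A$-core does not decrease $\Psi$. So $\alpha$ is its own $A$-core. Also
\[\Psi(\alpha)\geq\Psi(\one)=2p+q-d\geq p-3>0.\]
Since $f_B(\alpha)\leq|\alpha|$, this implies $f_A(\alpha)>0$.

Suppose that $f_B(\alpha)>0$, and apply Lemma~\ref{Cheap} with $\gamma=\alpha$. The $B$-core of $\alpha$ is at most $\alpha$, so $J$ is empty. Hence there is an $A$-cheap set $K$ of size 2. Passing to the corresponding window $\alpha-\rho\one_K$ changes $\Psi$ by at least $-2\rho+2\rho=0$, which contradicts extremality.

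Thus $f_B(\alpha)=0$, and $2f_A(\alpha)-|\alpha|\geq p-3$. Using $f_A(\alpha)\leq p$ and $f_A(\alpha)\leq|\alpha|$ respectively, we obtain
\[f_A(\alpha)\geq|\alpha|-3\qquad\text{and}\qquad|\alpha|\geq p-3\geq k-3.\]
Let $X:=\{i:\alpha_i\geq\frac14\}$. Then $|X|\geq|\alpha|-d/4\geq d/4-5$. Given $T\subseteq X$ of size 13, let $\alpha'$ agree with $\alpha$ on $T$ and be zero elsewhere. By \eqref{Lipschitz}, $f_A(\alpha')\geq\alpha(T)-3>0$. Lemma~\ref{Directions}, applied to the $A$-core of $\alpha'$, gives the desired step.
\end{proof}

We use the following case of the Product Ramsey Theorem~\cite{GRS90}.

\begin{lem}
\label{Ramsey}
For all positive integers $r$ and $c$ there is an integer $N$ with the following property. Suppose that $|X|,|Y|\geq N$, and that each pair $(T,U)$ of $r$-element sets $T\subseteq X$ and $U\subseteq Y$ has one of $c$ colours. Then there are $(r+1)$-element sets $X'\subseteq X$ and $Y'\subseteq Y$ such that all the pairs with $T\subseteq X'$ and $U\subseteq Y'$ have the same colour.
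\end{lem}

\begin{proof}[Proof of Theorem~\ref{Large}]
Let $N$ be given by Lemma~\ref{Ramsey} for $r=13$ and $c=2^{26}$, and let $d\geq d_0:=8N+20$. By Lemma~\ref{Sparse} and its counterpart for $B$, there are disjoint sets $X,Y\subseteq[d]$ of size $N$ with the following properties. For each 13-element set $T\subseteq X$ there is an $A$-step $R_T$ that freezes every coordinate outside $T$. For each 13-element set $U\subseteq Y$ there is a $B$-step $R_U$ that freezes every coordinate outside $U$.

Colour $(T,U)$ by the pattern of $R_T$ on $U$ and the pattern of $R_U$ on $T$, each listed in increasing order of coordinates. Let $X'$ and $Y'=\{y_1<\dots<y_{14}\}$ be given by Lemma~\ref{Ramsey}, and fix 13-element sets $T\subseteq X'$ and $U\subseteq Y'$. For $h\in[13]$, the $h$th element of $Y'\setminus\{y_{h+1}\}$ is $y_h$, and the $h$th element of $Y'\setminus\{y_h\}$ is $y_{h+1}$. So the pattern of $R_T$ is constant on $Y'$. Likewise the pattern of $R_U$ is constant on $X'$.

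After reversing either step if necessary, $R_T$ lengthens every coordinate in $U$, and $R_U$ lengthens every coordinate in $T$. So a coordinate that is shortened by both steps lies outside $T\cup U$, and is therefore frozen by both. This contradicts Lemma~\ref{Local}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Dominance}}
\label{ProofDominance}

In the dominance case, Lemma~\ref{Cheap} always gives a cheap set of size 2. This leads to a stronger inequality.

\begin{lem}
\label{Third}
In the dominance case, $\min\{p,q\}<d/3$.
\end{lem}

\begin{proof}
Let $\gamma$ be extremal for $\Psi(\gamma):=2f_A(\gamma)+2f_B(\gamma)-|\gamma|$. Shrinking $\gamma$ on a cheap set of size 2 would not decrease $\Psi$. So by Lemma~\ref{Cheap}, one of $f_A(\gamma)$ and $f_B(\gamma)$ is zero, say $f_A(\gamma)=0$. If $\gamma=\zero$ then $\Psi(\gamma)=0<q$. Otherwise $f_B(\gamma)<|\gamma|$ by Lemma~\ref{TwoFree}, and so $\Psi(\gamma)<f_B(\gamma)\leq q$. In both cases $2p+2q-d=\Psi(\one)<q$, that is, $2p+q<d$.
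\end{proof}

\begin{proof}[Proof of Theorem~\ref{Dominance}]
If the theorem fails, then \eqref{Dense} holds in the dominance case with $\kappa=k$, so $p,q\geq k$. For even $d$ this contradicts Lemma~\ref{Four} or Lemma~\ref{Sum}. For odd $d\geq9$ we have $k=(d-3)/2\geq d/3$, which contradicts Lemma~\ref{Third}.
\end{proof}

In dimension 5, the first dimension in which our bounds do not match \eqref{Lower}, the results of Section~\ref{Windows} still determine the exponent.

\begin{prop}
\label{DimFive}
The maximum average degree of an $n$-vertex graph with separation dimension at most $5$ is $(\log n)^{1+o(1)}$. The same holds for $K_{t,t}$-free dominance graphs in $\mathbb{R}^5$, for each fixed $t\geq2$.
\end{prop}

\begin{proof}
The lower bound is \eqref{Lower}. If the upper bound fails, then \eqref{Dense} holds for some $\kappa>1=k$. Take a $B$-step that shortens at most two coordinates, and let $P$ be the set of these coordinates. By Lemma~\ref{Local}, every $A$-step shortens a coordinate in $P$, and so does its reverse. Hence $|P|=2$, and some large set $S$ contains no $A$-pair whose pattern is constant on $P$.

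The $(\one-\one_P)$-cells inside a $\one$-cell are indexed by points of a square grid of side $O(L)$, and $S$ meets at most one cell on each line parallel to $(1,1)$. By Lemma~\ref{Basic}(b), $f_A(\one-\one_P)\geq\kappa-1>0$. By Lemma~\ref{Directions}, some $A$-step freezes both coordinates in $P$. It or its reverse shortens at most two coordinates, one of which is in $P$. This contradicts Lemma~\ref{Frozen}.
\end{proof}

We expect \eqref{Lower} to be tight in every dimension. The cases left open are the odd $d$ with $5\leq d<d_0$ for separation dimension, and $d\in\{5,7\}$ for dominance graphs. Our value of $d_0$ comes from Ramsey's Theorem and is very large. The proofs also give no explicit constants, and it would be interesting to know whether the constant in Theorem~\ref{Dominance} can be taken to be linear in $t$.

\end{document}
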